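# A short proof that the time constant of first passage percolation on $\mathbb Z^d$ is asymptotic to $\log d/(2ad)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the edge weights have finite mean and that their distribution function satisfies $F(t)/t\to a\in[0,\infty]$ as $t\downarrow0$. We give a short, self-contained proof that the axial time constant $\mu_d$ satisfies $d\mu_d/\log d\to 1/(2a)$. This is the theorem of Auffinger and Tang, without their assumption on the rate at which $F(t)/t$ converges. The main step is one inequality that compares general weights with exponential weights along every path at once.

## 1. Introduction

Give the nearest-neighbour edges $f$ of $\mathbb Z^d$ independent nonnegative weights $\tau_f$. Each is distributed as a random variable $\tau$ with finite mean and distribution function $F$, which does not depend on $d$. For a path $\gamma$, write $|\gamma|$ for its number of edges and $\tau(\gamma)=\sum_{f\in\gamma}\tau_f$. Let $T(x,y)$ be the infimum of $\tau(\gamma)$ over paths from $x$ to $y$. By subadditivity, the *time constant*
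$$\mu(x)=\lim_{n\to\infty}\frac{\mathbb E\,T(0,nx)}{n}$$
exists for each $x\in\mathbb Z^d$. It is also the almost sure and $L^1$ limit of $T(0,nx)/n$. Put $\mu_d=\mu(e_1)$.

**Theorem.** *Suppose that $\mathbb E\tau<\infty$ and $\lim_{t\downarrow0}F(t)/t=a\in[0,\infty]$. Then, with $1/0=\infty$ and $1/\infty=0$,*
$$\lim_{d\to\infty}\frac{d\,\mu_d}{\log d}=\frac1{2a}.$$

### Previous results

Kesten [8] proved, under extra regularity assumptions, that $\mu_d$ has order $\log d/d$. Dhar [5] obtained the sharp constant for exponential weights. Auffinger and Tang [1, Theorem 1.2] stated the theorem above under the additional hypothesis, when $a<\infty$, that
$$|F(t)/t-a|\le C/|\log t|\quad\text{for all small }t>0. \tag{R}$$
Their proof of the upper bound contained an error, which they identified and repaired by a different method in [2].

The simplest complete proof that I know of takes the lower bound from [1] and the upper bound from [2]. The lower bound uses a large deviation estimate, a path count from [8], and a sum over path lengths split into two ranges. The upper bound has four stages:

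1. For exponential weights, bound the mean time to reach the next hyperplane, using Dhar's recursion and the Bollobás–Leader edge-isoperimetric inequality.
2. Analyse a second recursion for the second moment, and combine it with the lower bound to obtain convergence in probability.
3. Transfer this convergence to general weights by the quantile coupling.
4. Return to expectations by proving uniform integrability. This stage quotes Kesten's second moment estimate for the number of fast paths, and it is where (R) is used.

The cases $a=0$ and $a=\infty$ are handled in [1] by a further comparison argument.

### What is new

We show that under the quantile coupling with exponential weights $\xi_f$, *every* path satisfies
$$\tau(\gamma)\le h(\xi(\gamma)),\qquad h(s)=b\,\frac{e^{Ks}-1}{K}.$$
Here $b$ is any number larger than $1/a$, and $K$ does not depend on $d$. The inequality is nearly sharp for short times, and it also controls the rare heavy edges. It therefore transfers expectations directly, which removes the need for concentration, uniform integrability and Kesten's estimate.

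It remains to bound one exponential moment. We stop Dhar's cluster at $d$ vertices. At that size no isoperimetric theorem is needed, and the moment is bounded by a finite product. For the lower bound, we sum one geometric series.

The resulting proof, in Sections 2 and 3, quotes no result from percolation theory. It does not use (R), and it covers $a=0$ and $a=\infty$ with no further argument. Section 4, which is not needed for the theorem, uses the same estimates to recover the limit shape theorem of [1] and the $L^1$ theorem of [2], and to add an error term.

The other ingredients are known ideas, all proved below.

- Growing a cluster inside a hyperplane is due to Dhar [5].
- Growing a tree and then taking its cheapest forward edge appears in Couronné, Enriquez and Gerin [3]. They obtain the constant $e/4$ in place of $1/2$ for exponential weights.
- Our sum of waiting times is the one familiar from the complete graph; see Janson [7].
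- The quantile coupling is standard, and is used in [2, 7, 10].
- Concatenating crossings of successive layers goes back to Hammersley and Welsh [6].
- Lemma 1 is the usual first moment bound for branching random walks, as in Kingman [9].

## 2. The lower bound

Let $\varphi(\lambda)=\mathbb Ee^{-\lambda\tau}$.

**Lemma 1.** *If $\lambda>0$ and $\theta\in\mathbb R^d$ satisfy $\rho:=2\varphi(\lambda)\sum_{i=1}^d\cosh\theta_i<1$, then $\mu(x)\ge\theta\cdot x/\lambda$ for all $x\in\mathbb Z^d$.*

*Proof.* We have $e^{-\lambda T(0,x)}\le\sum_\gamma e^{-\lambda\tau(\gamma)}$, where $\gamma$ runs over self-avoiding paths from $0$ to $x$. The weights along such a path are independent, so Jensen's inequality gives
$$e^{\theta\cdot x-\lambda\mathbb ET(0,x)}\le\sum_\gamma\varphi(\lambda)^{|\gamma|}e^{\theta\cdot x}\le\sum_{k\ge0}\rho^k=\frac1{1-\rho}.$$
The second inequality holds because the sum of $e^{\theta\cdot(\text{endpoint})}$ over all $k$-step walks from $0$ equals $(2\sum_i\cosh\theta_i)^k$. Replace $x$ by $nx$, take logarithms, divide by $n$ and let $n\to\infty$. ∎

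The lower bound in the theorem is trivial if $a=\infty$, so let $a<\infty$. Then $F(t)/t$ is bounded on $(0,\infty)$, and dominated convergence gives
$$\lambda\varphi(\lambda)=\int_0^\infty\frac{F(u/\lambda)}{u/\lambda}\,ue^{-u}\,du\longrightarrow a\qquad(\lambda\to\infty). \tag{1}$$
Fix $c>a$, and take $\lambda=2cd$ and $\theta=\log(d/\log d)\,e_1$. Then
$$\rho=\varphi(2cd)\Big(2d-2+\frac d{\log d}+\frac{\log d}d\Big)\longrightarrow\frac ac<1.$$
For large $d$, Lemma 1 therefore gives
$$\mu_d\ge\frac{\log d-\log\log d}{2cd}. \tag{2}$$
Letting $d\to\infty$ and then $c\downarrow a$ proves $\liminf d\mu_d/\log d\ge1/(2a)$.

## 3. The upper bound

The upper bound is trivial if $a=0$. So let $a\in(0,\infty]$, and fix a real number $b>1/a$. We write $\mathrm{Exp}(r)$ for the exponential law of rate $r$.

### Step 1. Comparison with exponential weights

Let $h(s)=b(e^{Ks}-1)/K$. First choose $\delta>0$ small, and then $K\ge1$ large, so that
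$$F(bs)\ge s\quad\text{for }0<s\le\delta,\qquad\text{and}\qquad h(\delta)\ge e^{\delta}\,\mathbb E\tau. \tag{3}$$
This is possible because $ab>1$ and because $h(\delta)\to\infty$ as $K\to\infty$. Neither choice depends on $d$. We claim that
$$\mathbb P(\tau>h(s))\le e^{-s}\qquad\text{for all }s>0. \tag{4}$$

- Let $s\le\delta$. Since $h(s)\ge bs$, the probability is at most $1-s\le e^{-s}$.
- Let $s\ge\delta$. The function $e^{-s}h(s)=\frac bK(e^{(K-1)s}-e^{-s})$ is increasing, so $h(s)\ge e^s\,\mathbb E\tau$. Now apply Markov's inequality.

Take independent $\mathrm{Exp}(1)$ variables $\xi_f$, and realise the weights as
$$\tau_f=\inf\{t\ge0:F(t)\ge1-e^{-\xi_f}\}.$$
These are independent with distribution function $F$, and (4) gives $\tau_f\le h(\xi_f)$. The function $h$ is convex with $h(0)=0$, so $h(s)+h(t)\le h(s+t)$ for $s,t\ge0$. Writing $\xi(\gamma)=\sum_{f\in\gamma}\xi_f$, we obtain
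$$\tau(\gamma)\le h(\xi(\gamma))\qquad\text{for every path }\gamma. \tag{5}$$

### Step 2. Crossing one layer

Let $d>K$ and $H_j=\{x\in\mathbb Z^d:x_1=j\}$. We run Dijkstra's algorithm inside $H_0$, with the weights $\xi$, until it has found $d$ vertices.

In detail, start with $v_1=0$ and $t_1=0$. Given $A_k=\{v_1,\dots,v_k\}$ and $t_1,\dots,t_k$, let $\partial A_k$ be the set of edges joining $A_k$ to $H_0\setminus A_k$. Select the edge $f=\{v_i,w\}\in\partial A_k$ that minimises $t_i+\xi_f$. Call this minimum $t_{k+1}$, and put $v_{k+1}=w$. The first $d-1$ selected edges form a tree on $A_d$, in which the path from $0$ to $v_k$ has $\xi$-weight $t_k$.

Among the $d$ forward edges $\{v,v+e_1\}$ with $v\in A_d$, take the one of least $\xi$-weight, and call that weight $\eta$. Let $\Gamma$ be the path that follows the tree from $0$ to this edge and then crosses it into $H_1$. It has at most $d$ edges.

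We use the usual consequence of lack of memory. *Given the first $k-1$ selected edges and their weights, the residual times $t_i+\xi_f-t_k$ of the edges $f=\{v_i,w\}\in\partial A_k$, together with the weights of the edges of $H_0$ not touching $A_k$, are independent $\mathrm{Exp}(1)$ variables.*

This is clear for $k=1$. For the induction step, note that $t_{k+1}-t_k$ is the least residual time. Given its value and its edge, the other residual times exceed it by independent $\mathrm{Exp}(1)$ amounts. Each edge that newly enters the boundary did not touch $A_k$, and its residual time is its weight. This proves the statement, and also shows that ties have probability zero.

Thus, given the past, $t_{k+1}-t_k$ has law $\mathrm{Exp}(|\partial A_k|)$. Each vertex of $A_k$ has $2d-2$ neighbours in $H_0$, of which at most $k-1$ lie in $A_k$. Hence
$$|\partial A_k|\ge r_k:=k(2d-1-k)\ge d\qquad(1\le k\le d-1).$$
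Given all the weights in $H_0$, the variable $\eta$ has law $\mathrm{Exp}(r_d)$, where $r_d:=d$. By partial fractions,
$$\sigma_d:=\sum_{k=1}^{d}\frac1{r_k}=\frac1{2d-1}\sum_{j=1}^{2d-2}\frac1j+\frac1d=\frac{\log d+O(1)}{2d}. \tag{6}$$

If $Z$ has law $\mathrm{Exp}(r)$ with $r\ge r_k\ge d$, then
$$\mathbb Ee^{KZ}=1+\frac K{r-K}\le\exp\Big(\frac{K}{r_k(1-K/d)}\Big).$$
Also $\xi(\Gamma)\le t_d+\eta=\sum_{k<d}(t_{k+1}-t_k)+\eta$. Conditioning successively therefore gives
$$\mathbb Ee^{K\xi(\Gamma)}\le\exp\Big(\frac{K\sigma_d}{1-K/d}\Big).$$
Combining this with (5),
$$\mathbb E\,\tau(\Gamma)\le\frac bK\big(\mathbb Ee^{K\xi(\Gamma)}-1\big)\le h\Big(\frac{\sigma_d}{1-K/d}\Big). \tag{7}$$

### Step 3. Concatenation

Starting from $X_0=0$, repeat the construction from $X_j\in H_j$ to reach a point $X_{j+1}\in H_{j+1}$. This crossing examines only edges within $H_j$ and edges from $H_j$ to $H_{j+1}$, none of which was examined before. So the crossings, translated to start at $0$ and taken with their weights, are independent copies of $\Gamma$.

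The increments $X_{j+1}-X_j$ have $\ell^1$-norm at most $d$. Their mean is $e_1$, by reflection symmetry in each of the other coordinates. The Cauchy–Schwarz inequality, applied to each coordinate, gives $\mathbb E\|X_n-ne_1\|_1\le d^2\sqrt n$.

Join $X_n$ to $ne_1$ by a path in $H_n$ with $\|X_n-ne_1\|_1$ edges, chosen as a function of $X_n$ alone. The weights in $H_n$ are independent of $X_n$, so
$$\mathbb E\,T(0,ne_1)\le n\,\mathbb E\,\tau(\Gamma)+d^2\sqrt n\;\mathbb E\tau.$$
Divide by $n$, let $n\to\infty$ with $d$ fixed, and use (7):
$$\mu_d\le h\Big(\frac{\sigma_d}{1-K/d}\Big). \tag{8}$$
Since $h(s)\sim bs$ as $s\downarrow0$, (6) and (8) give $\limsup d\mu_d/\log d\le b/2$. Letting $b\downarrow1/a$ completes the proof of the theorem. ∎

## 4. Further consequences

In this section we assume the hypotheses of the theorem, with $0<a<\infty$.

### The limit shape

We use the Cox–Durrett shape theorem [4, 8] in the following form. Suppose that the minimum of $2d$ independent weights has a finite $d$-th moment, and that $F(0)$ is less than the bond percolation threshold of $\mathbb Z^d$. Then $\mu$ extends to a norm on $\mathbb R^d$, and almost surely $T(0,x)/\mu(x)\to1$ as $\|x\|_1\to\infty$. The limit shape $\mathcal B$ is the unit ball of this norm.

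Both hypotheses hold here, since $F(0)=0$ and the minimum exceeds $t$ with probability at most $(\mathbb E\tau/t)^{2d}$.

Let $\mathsf D$, $\mathsf B$ and $\mathsf C$ be the $\ell^1$, $\ell^2$ and $\ell^\infty$ balls of radius $1/\mu_d$. Convexity and symmetry give $\mathsf D\subseteq\mathcal B\subseteq\mathsf C$. The following is the second main result of [1]. As in [1, 8], we compare the axis with the diagonal, and the greedy walk below is the one used in [1].

**Corollary 2.** *For all large $d$, the limit shape $\mathcal B$ is none of $\mathsf D$, $\mathsf B$, $\mathsf C$.*

*Proof.* Apply Lemma 1 with $\theta=\mathbf 1=(1,\dots,1)$ and $\lambda=4ad$. By (1), $\rho\to\frac12\cosh1<1$, so $\mu(\mathbf 1)\ge1/(4a)$ for large $d$. If $\mathcal B$ were $\mathsf B$ or $\mathsf C$, we would have $\mu(\mathbf 1)\le\sqrt d\,\mu_d$, which tends to $0$ by the theorem.

Next, walk from $0$, always taking the edge of least $\xi$-weight among the $d$ edges in positive directions. The position $W_n$ after $n$ steps has $\|W_n\|_1=n$, and the $\xi$-weights used are independent $\mathrm{Exp}(d)$ variables. Since $\tau_f\le h(\xi_f)$, the law of large numbers gives
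$$\limsup_{n\to\infty}\frac{T(0,W_n)}n\le\frac b{d-K}.$$
If $\mathcal B=\mathsf D$, then $\mu(W_n)=n\mu_d$, so the left side equals $\mu_d$. For large $d$ this contradicts the theorem. ∎

### The time to cross one layer

Let $S_d$ be the infimum of $\tau(\gamma)$ over paths from $0$ to $H_1$ that stay in $H_0$ until their last step. The following is [2, Theorem 3], without the hypothesis (R).

**Corollary 3.** *The variables $Y_d=2ad\,S_d/\log d$ converge to $1$ in $L^1$.*

*Proof.* Since $S_d\le\tau(\Gamma)$ and $b>1/a$ is arbitrary, (7) gives $\limsup\mathbb EY_d\le1$. For $c>a$ and $\lambda=2cd$, summing over self-avoiding paths and using (1) gives
$$\mathbb Ee^{-\lambda S_d}\le\varphi(\lambda)\sum_{k\ge0}\big(2d\,\varphi(\lambda)\big)^k=O(1/d).$$
By Markov's inequality, $\mathbb P(Y_d\le(1-\varepsilon)a/c)=O(d^{-\varepsilon})$ for each $\varepsilon\in(0,1)$. As $c$ and $\varepsilon$ are arbitrary, $\mathbb E(1-Y_d)_+\to0$. Finally, $\mathbb E|Y_d-1|=\mathbb EY_d-1+2\,\mathbb E(1-Y_d)_+$. ∎

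### An error term

The hypothesis (R) is not needed for the limit, but it does give a rate of convergence.

**Corollary 4.** *If (R) holds, then*
$$\log d-\log\log d-O(1)\le2ad\,\mu_d\le\log d+O(1).$$

*Proof.* For large $d$, (R) gives $|F(t)/t-a|\le2C/\log d$ for $0<t\le d^{-1/2}$.

For the lower bound, take $c=a+(2C+a)/\log d$ in Section 2. Splitting the integral (1) at $u=\lambda d^{-1/2}$ gives $\lambda\varphi(\lambda)\le a+(2C+o(1))/\log d$. Hence, for large $d$,
$$c\rho\le a+\frac{2C+a/2+o(1)}{\log d}<c.$$
So (2) holds with this $c$, which gives the lower bound.

For the upper bound, note that (8) holds whenever $b,\delta>0$ and $1\le K<d$ satisfy (3). Take
$$b=(a-2C/\log d)^{-1},\qquad\delta=d^{-1/2}/b,\qquad K=d^{2/3}.$$
The first condition in (3) holds by the choice of $b$ and $\delta$. The second holds for large $d$, because $h(\delta)=bd^{-2/3}(e^{d^{1/6}/b}-1)\to\infty$. Now (8) gives $\mu_d\le b\sigma_d\big(1+O(d^{-1/3}\log d)\big)$. The claim follows from (6) and $ab=1+O(1/\log d)$. ∎

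## References

1. A. Auffinger and S. Tang, On the time constant of high dimensional first passage percolation, *Electron. J. Probab.* **21** (2016), no. 24, 1–23. arXiv:1601.07898.
2. A. Auffinger and S. Tang, On the time constant of high dimensional first passage percolation, revisited, arXiv:2501.11589 (2025).
3. O. Couronné, N. Enriquez and L. Gerin, Construction of a short path in high-dimensional first passage percolation, *Electron. Commun. Probab.* **16** (2011), 22–28.
4. J. T. Cox and R. Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions, *Ann. Probab.* **9** (1981), 583–603.
5. D. Dhar, First passage percolation in many dimensions, *Phys. Lett. A* **130** (1988), 308–310.
6. J. M. Hammersley and D. J. A. Welsh, First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory, in *Proc. Internat. Res. Semin., Statist. Lab., Univ. California, Berkeley*, Springer, 1965, 61–110.
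7. S. Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, *Combin. Probab. Comput.* **8** (1999), 347–361.
8. H. Kesten, Aspects of first passage percolation, in *École d'été de probabilités de Saint-Flour XIV–1984*, Lecture Notes in Math. **1180**, Springer, 1986, 125–264.
9. J. F. C. Kingman, The first birth problem for an age-dependent branching process, *Ann. Probab.* **3** (1975), 790–801.
10. A. Martinsson, First-passage percolation on Cartesian power graphs, *Ann. Probab.* **46** (2018). arXiv:1506.08564.
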